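\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\sgn}{sgn}

\title{The Szab\'o--Tardos problem in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every sequence of $n$ vectors in $\R^d$ has a subsequence of length at least $n^{1-1/\sqrt{d+1}}$ which omits one of the $2^d$ possible order patterns of a pair of vectors. For $d=3$ we obtain length $n^{0.5009}$. This gives, for every $d\geq 3$, a polynomial improvement on the lower bound $\sqrt n$ in a problem of Szab\'o and Tardos from 2001, and it shows that the exponent in their problem tends to $1$ with the dimension. We further prove that all but an exponentially small proportion of the patterns are omitted by a subsequence of length $n^{1-\eta}$, for any fixed $\eta>0$. Following the work of Fox, Grinshpun, and Pach on colorings without rainbow triangles, we bound a product over the omitted patterns. The proof uses lexicographic products, an extremal weighting of chain partitions, and a correlation inequality for ranks.
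\end{abstract}

\section{Introduction}

The monotone subsequence lemma of Erd\H{o}s and Szekeres \cite{ES} says that any $n$ distinct real numbers, listed in any order, include a monotone subsequence of length at least $\sqrt n$. For a sequence of vectors in $\R^d$, a pair of terms can display any of $2^d$ order patterns, as each coordinate may rise or fall. One may then look for a long subsequence in which only one pattern occurs. This version is well understood, and the answer is about $n^{1/2^d}$ (see \cite{K}). Szab\'o and Tardos \cite{ST} asked instead for a long subsequence in which some pattern does not occur. The two questions coincide when $d=1$.

It is convenient to treat the position of a vector in the sequence as an additional coordinate. Let $D=d+1$, and call a finite set $V\subset\R^D$ \emph{generic} if any two of its points differ in every coordinate. For $\sigma\in\{-1,1\}^D$, write $x<_\sigma y$ if $\sigma(i)(y(i)-x(i))>0$ for all $i$. Let $\Sigma$ be the set of the $2^d$ sign vectors with $\sigma(1)=1$. Two points of a generic set are comparable in exactly one of the partial orders $<_\sigma$ with $\sigma\in\Sigma$, and we call this $\sigma$ the \emph{color} of the pair. Let $w_\sigma(V)$ be the size of the largest subset of $V$ with no pair of color $\sigma$, that is, the width of $<_\sigma$ on $V$. The Szab\'o--Tardos problem is to estimate
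\[
m(n,d)=\min_V\,\max_{\sigma\in\Sigma}\,w_\sigma(V),
\]
where $V$ ranges over generic sets of $n$ points in $\R^{d+1}$. Allowing ties in a sequence changes nothing if a tie counts as a fall, since ties can be broken in that direction.

Dilworth's theorem gives $m(n,d)\geq\sqrt n$. Szab\'o and Tardos gave constructions for the upper bound, showing in particular that $m(n,2)=O(n^{5/8})$, and left the growth rate open. Very recently the lower bound was improved in \cite{recent} by a factor of the form $\exp(c\log^* n)$. That paper treats $d=2$, which suffices for all larger $d$, and it asks for a polynomial improvement in that case. We are not aware of an earlier bound of the form $n^{1/2+\varepsilon}$ in any dimension.

More is known when one asks for a monotone path, and not a whole subset, that avoids a color. This problem was raised by Loh \cite{L} and was connected to the Szab\'o--Tardos problem by Tidor, Wang, and Yang \cite{TWY}. Gowers and Long \cite{GL} obtained a polynomial improvement for three colors, and Fox, Sudakov, and Wigderson \cite{FSW} proved that the exponent tends to $1$ with the number of colors, even in arbitrary tournaments. A path imposes a condition only on consecutive pairs, so these results do not bound $m(n,d)$ from below. Our main result is as follows.

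\begin{theorem}\label{main}
For all positive integers $n$ and $d$,
\[
m(n,d)\geq n^{1-1/\sqrt{d+1}}.
\]
Moreover, $m(n,3)\geq n^{0.5009}$.
\end{theorem}

Let $\gamma_d=\liminf_{n\to\infty}\log m(n,d)/\log n$. Theorem \ref{main} shows that $\gamma_d>1/2$ for every $d\geq3$. Together with a grid construction, it gives
\[
1-\frac1{\sqrt{d+1}}\leq\gamma_d\leq1-\frac1{d+1},
\]
so $\gamma_d\to1$. Two questions are not settled here. We do not determine the order of magnitude of $1-\gamma_d$, and we obtain no improvement for $d=2$, the case asked about in \cite{recent}.

In high dimensions almost every color can be avoided by a large set.

\begin{theorem}\label{most}
Let $V\subset\R^{d+1}$ be a generic set of $n\geq2$ points, and let $\eta>0$. The proportion of colors $\sigma\in\Sigma$ with $w_\sigma(V)<n^{1-\eta}$ is at most $2e^{-\eta^2(d+1)/6}$.
\end{theorem}

Our starting point is the work of Fox, Grinshpun, and Pach \cite{FGP} on the largest set of vertices that avoids a color in an edge-coloring with no rainbow triangle. Their idea is to bound the \emph{product} of the sizes of these sets over all choices of the avoided color. The product is multiplicative under lexicographic products, and H\"older's inequality carries a bound for it through the partition supplied by Gallai's structure theorem. Wagner \cite{W} used the same method for Loh's problem in colorings with no rainbow triangle.

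We deduce both theorems from a product inequality of this kind, valid for any family of colors. Call a random variable \emph{standard uniform} if it is uniformly distributed on $[-\sqrt3,\sqrt3]$, so that it has mean $0$ and variance $1$. For a nonempty $A\subseteq\Sigma$, let
\[
\kappa(A)=\sup\ \frac1{|A|D}\sum_{\sigma\in A}\E\Big[R_\sigma\sum_{i=1}^D\sigma(i)U_i\Big],
\]
where the supremum is over all joint distributions of standard uniform variables $U_1,\ldots,U_D$ and $R_\sigma$, $\sigma\in A$.

\begin{theorem}\label{product}
For every generic set $V\subset\R^D$ of $n$ points and every nonempty $A\subseteq\Sigma$,
\[
\prod_{\sigma\in A}w_\sigma(V)\geq n^{(1-\kappa(A))|A|}.
\]
\end{theorem}

Here is an outline of the proof. Our colorings may have many rainbow triangles, so there is no Gallai partition on which to run an induction. Instead, we partition $V$ into chains of each color, put weights on the chains, and choose the weights that come closest to violating a H\"older-type inequality. They define a probability measure on $V$. Extremality forces a random point to move a substantial distance, in every coordinate, when it is resampled within its chain of a random color. Along a chain of color $\sigma$, all $D$ coordinates move in the directions prescribed by $\sigma$. Hence the rank of a point in its chain is correlated with all $D$ signed coordinate ranks, and $\kappa(A)$ limits how large these correlations can be. This proves Theorem \ref{product} up to a constant factor, which lexicographic powers remove.

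Several ingredients have precedents. The weights are analogous to the continuous relaxation used by Gowers and Long \cite{GL}. Deriving a spectral inequality from the second variation of a H\"older-type inequality is standard in the study of hypercontractivity and Brascamp--Lieb inequalities (see \cite{AG,CC}). The rank identity we use is the classical covariance formula for Gini's mean difference. Finally, our estimate for $\kappa(A)$ parallels Forster's lower bound on sign-rank \cite{F}, and Theorem \ref{product} may be viewed as a nonlinear extension of his theorem.

Section \ref{seclex} treats lexicographic products, and Section \ref{secsimple} recalls the simple bounds on $m(n,d)$. In Section \ref{secweights} we study the extremal weights, and in Section \ref{secproduct} we use them to prove Theorem \ref{product}. The first bound of Theorem \ref{main} and Theorem \ref{most} are proved in Section \ref{sechigh}, and the case $d=3$ in Section \ref{secthree}. The only outside result we use is Dilworth's theorem \cite{D}: a finite partially ordered set of width $w$ can be partitioned into $w$ chains. All logarithms are natural.

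\section{Lexicographic products of point sets}\label{seclex}

\begin{definition}
For generic sets $V,W\subset\R^D$, the \emph{lexicographic product} $V\otimes W$ is the set $\{x+\delta y: x\in V,\ y\in W\}$, where $\delta>0$ is sufficiently small.
\end{definition}

The product is a generic set of $|V||W|$ points. In it, $x+\delta y<_\sigma x'+\delta y'$ if and only if either $x<_\sigma x'$, or $x=x'$ and $y<_\sigma y'$. Its coloring is therefore the lexicographic product of the two colorings, and the next lemma is a special case of one in \cite{FGP}.

\begin{lemma}\label{lex}
For every $\sigma\in\Sigma$, we have $w_\sigma(V\otimes W)=w_\sigma(V)\,w_\sigma(W)$.
\end{lemma}

\begin{proof}
Let $Z$ be an antichain of $<_\sigma$ in $V\otimes W$. The points $x\in V$ that occur in $Z$ form an antichain in $V$. For each such $x$, the points $y$ with $x+\delta y\in Z$ form an antichain in $W$. Hence $|Z|\leq w_\sigma(V)w_\sigma(W)$. Conversely, the product of an antichain in $V$ with an antichain in $W$ is an antichain.
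\end{proof}

\section{Simple bounds}\label{secsimple}

The following bounds are known, and the constructions in \cite{ST} do better than the grid. We include the proofs for comparison with Theorem \ref{main}.

\begin{proposition}
For all positive integers $n$ and $d$, we have $\sqrt n\leq m(n,d)\leq(d+1)\lceil n^{1/(d+1)}\rceil^d$.
\end{proposition}

\begin{proof}
Let $\sigma$ and $\tau$ be distinct colors. Partition $V$ into $w_\sigma(V)$ chains of $<_\sigma$. Each is an antichain of $<_\tau$, so $n\leq w_\sigma(V)w_\tau(V)$. This gives the lower bound.

For the upper bound, let $t=\lceil n^{1/D}\rceil$. For each $\sigma$, the grid $\{1,\ldots,t\}^D$ is covered by $t^D-(t-1)^D\leq Dt^{D-1}$ lines of direction $\sigma$. The points on each line form a chain of $<_\sigma$, and this persists under a small perturbation that makes the grid generic. Now take any $n$ of the perturbed points.
\end{proof}

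The lower bound uses only that chains of different colors share at most one point. This fact alone cannot give more, since lines from different parallel classes of an affine plane have the same property. We will use the order in which each chain visits its points.

\section{An extremal weighting of chains}\label{secweights}

Fix a generic set $V$ of $n$ points, a nonempty set $A\subseteq\Sigma$, and a number $\lambda\in(0,1)$. Put
\[
q=|A|,\qquad \theta=\frac1{\lambda q}.
\]
Sums and products over $\sigma$ run over $A$. For each $\sigma$, let $\cC_\sigma$ be a partition of $V$ into $w_\sigma(V)$ chains of $<_\sigma$, and let $C_\sigma(x)$ be the chain containing $x$.

A \emph{weighting} is a choice of a probability distribution $\alpha_\sigma$ on $\cC_\sigma$ for each $\sigma$. Its \emph{value} is
\[
\sum_{x\in V}\prod_\sigma\alpha_\sigma(C_\sigma(x))^\theta.
\]
By compactness there is a weighting of largest value. Fix one, and call its value $K$. Placing all the weight on the chains through a single point shows that $K\geq1$. Taking every $\alpha_\sigma$ to be uniform shows that $K\geq n\prod_\sigma w_\sigma(V)^{-\theta}$, that is,
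\begin{equation}\label{uniform}
\prod_\sigma w_\sigma(V)\geq(n/K)^{\lambda q}.
\end{equation}
It will therefore suffice to bound $K$. Define a probability measure on $V$ by
\[
\mu(x)=\frac1K\prod_\sigma\alpha_\sigma(C_\sigma(x))^\theta,
\]
and note that $\mu(x)\leq1/K$ for all $x$. Let $X$ be a random point with distribution $\mu$.

\begin{lemma}\label{second}
For each $\sigma$, let $g_\sigma:V\to\R$ be constant on every chain of $\cC_\sigma$, with $\E g_\sigma(X)=0$. Then
\[
\theta\,\E\Big(\sum_\sigma g_\sigma(X)\Big)^2\leq\sum_\sigma\E g_\sigma(X)^2.
\]
\end{lemma}

\begin{proof}
We identify functions constant on the chains of $\cC_\sigma$ with functions on $\cC_\sigma$. Given positive functions $f_\sigma$ on $\cC_\sigma$, multiply $\alpha_\sigma$ by $f_\sigma$ and normalize. The resulting weighting has value at most $K$. Dividing by $K$, we obtain the H\"older-type inequality
\begin{equation}\label{holder}
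\E\prod_\sigma f_\sigma(X)^\theta\leq\prod_\sigma\Big(\sum_{C\in\cC_\sigma}\alpha_\sigma(C)f_\sigma(C)\Big)^\theta.
\end{equation}

First fix one color $\sigma$ and any function $g$ on $\cC_\sigma$. Take $f_\sigma=1+tg$, and take the other functions to be $1$. Then \eqref{holder} holds for all small $t$ of either sign, with equality at $t=0$. The derivatives of the two sides at $t=0$ must agree, so $\E g(X)=\sum_C\alpha_\sigma(C)g(C)$.

Now take $f_\sigma=1+tg_\sigma$ for every $\sigma$. By the identity just proved, the right side of \eqref{holder} equals $1$. The left side equals
\[
1+\frac{t^2}2\Big(\theta^2\,\E\Big(\sum_\sigma g_\sigma(X)\Big)^2-\theta\sum_\sigma\E g_\sigma(X)^2\Big)+O(|t|^3).
\]
Hence the coefficient of $t^2$ is not positive, which is the assertion.
\end{proof}

Let $X'$ be an independent copy of $X$. Given $X$, let $X_\sigma$ be a random point with distribution $\mu$ conditioned on the chain $C_\sigma(X)$. Thus $X$ and $X_\sigma$ are independent and identically distributed once their common chain is given. In particular, $(X,X_\sigma)$ has the same distribution as $(X_\sigma,X)$. The next lemma compares resampling within a chain with resampling in all of $V$.

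\begin{lemma}\label{mixing}
For every function $\phi:V\to\R$,
\[
\frac1q\sum_\sigma\E|\phi(X)-\phi(X_\sigma)|\geq(1-\lambda)\,\E|\phi(X)-\phi(X')|.
\]
\end{lemma}

\begin{proof}
We first show that every $\psi:V\to\R$ satisfies
\begin{equation}\label{square}
\frac1q\sum_\sigma\E\big(\psi(X)-\psi(X_\sigma)\big)^2\geq(1-\lambda)\,\E\big(\psi(X)-\psi(X')\big)^2.
\end{equation}
Subtracting a constant, we may assume that $\E\psi(X)=0$. On each chain of $\cC_\sigma$, let $g_\sigma$ be the $\mu$-average of $\psi$ over that chain, or $0$ if the chain has measure zero. Put $B=\sum_\sigma\E g_\sigma(X)^2$. By the Cauchy--Schwarz inequality and Lemma \ref{second},
\[
B=\E\Big[\psi(X)\sum_\sigma g_\sigma(X)\Big]\leq\big(\E\psi(X)^2\big)^{1/2}(B/\theta)^{1/2}.
\]
Hence $B\leq\lambda q\,\E\psi(X)^2$. Inequality \eqref{square} follows, because
\[
\E\big(\psi(X)-\psi(X_\sigma)\big)^2=2\E\psi(X)^2-2\E g_\sigma(X)^2
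\quad\text{and}\quad
\E\big(\psi(X)-\psi(X')\big)^2=2\E\psi(X)^2.
\]

For $t\in\R$, let $\psi_t$ be the indicator function of the set $\{x:\phi(x)>t\}$. For all $x,y\in V$,
\[
|\phi(x)-\phi(y)|=\int_{-\infty}^{\infty}\big(\psi_t(x)-\psi_t(y)\big)^2\,dt.
\]
Applying \eqref{square} to $\psi_t$ and integrating over $t$ proves the lemma.
\end{proof}

\section{Lower bound for an arbitrary family of colors}\label{secproduct}

We keep the notation of the previous section and apply Lemma \ref{mixing} to the rank of a point in each coordinate.

\begin{lemma}\label{ranks}
We have $(1-\lambda)(1-K^{-2})\leq\kappa(A)$.
\end{lemma}

\begin{proof}
For two points $x,y$ in the same chain of $\cC_\sigma$, let $s_\sigma(x,y)$ be $1$ if $y<_\sigma x$, be $-1$ if $x<_\sigma y$, and be $0$ if $x=y$. Then, for every coordinate $i$,
\begin{equation}\label{sign}
\sigma(i)\,s_\sigma(x,y)=\sgn\big(x(i)-y(i)\big).
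\end{equation}
For $x$ in the support of $\mu$, define the centered ranks
\[
u_i(x)=\sum_{y\in V}\mu(y)\sgn\big(x(i)-y(i)\big),
\qquad
r_\sigma(x)=\sum_{y\in C_\sigma(x)}\frac{\mu(y)}{\mu(C_\sigma(x))}\,s_\sigma(x,y).
\]
The function $u_i$ increases with the $i$th coordinate. Using the symmetry of the pair $(X,X_\sigma)$ and then \eqref{sign}, we get
\begin{align*}
\sigma(i)\,\E[u_i(X)r_\sigma(X)]
&=\sigma(i)\,\E[u_i(X)s_\sigma(X,X_\sigma)]\\
&=\tfrac12\,\E\big[\big(u_i(X)-u_i(X_\sigma)\big)\,\sigma(i)s_\sigma(X,X_\sigma)\big]\\
&=\tfrac12\,\E|u_i(X)-u_i(X_\sigma)|.
\end{align*}
In the same way,
\[
\E u_i(X)^2=\E\big[u_i(X)\sgn\big(X(i)-X'(i)\big)\big]=\tfrac12\,\E|u_i(X)-u_i(X')|.
\]
Lemma \ref{mixing} with $\phi=u_i$ therefore gives
\begin{equation}\label{corr}
\frac1q\sum_\sigma\sigma(i)\,\E[u_i(X)r_\sigma(X)]\geq(1-\lambda)\,\E u_i(X)^2.
\end{equation}

It remains to make the ranks exactly uniform. Let $\xi_1,\ldots,\xi_D$ and $\zeta_\sigma$, $\sigma\in A$, be uniform on $[-1,1]$, independent of each other and of $X$. Put
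\[
U_i=\sqrt3\,\big(u_i(X)+\mu(X)\xi_i\big),
\qquad
R_\sigma=\sqrt3\,\Big(r_\sigma(X)+\frac{\mu(X)}{\mu(C_\sigma(X))}\,\zeta_\sigma\Big).
\]
Since $V$ is generic, $u_i(x)-\mu(x)=2\mu(\{y:y(i)<x(i)\})-1$. So the intervals with center $u_i(x)$ and length $2\mu(x)$ tile $[-1,1]$, and $U_i$ is standard uniform. The same argument within each chain shows that $R_\sigma$ is standard uniform.

By independence, $\E[U_iR_\sigma]=3\,\E[u_i(X)r_\sigma(X)]$. Expanding the equation $\E U_i^2=1$ and using $\mu(x)\leq1/K$, we also have
\[
3\,\E u_i(X)^2=1-\E\mu(X)^2\geq1-K^{-2}.
\]
Multiplying \eqref{corr} by $3$ and averaging over $i$ yields
\[
\frac1{qD}\sum_\sigma\E\Big[R_\sigma\sum_{i=1}^D\sigma(i)U_i\Big]\geq(1-\lambda)(1-K^{-2}).
\]
The left side is at most $\kappa(A)$ by definition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{product}]
We may assume that $\kappa(A)<1$, as otherwise there is nothing to prove. Fix $\lambda$ with $0<\lambda<1-\kappa(A)$. By Lemma \ref{ranks},
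\[
K\leq K_0:=\Big(1-\frac{\kappa(A)}{1-\lambda}\Big)^{-1/2},
\]
and $K_0$ does not depend on $V$. Hence, by \eqref{uniform}, every generic set $W\subset\R^D$ satisfies
\[
\prod_{\sigma\in A}w_\sigma(W)\geq(|W|/K_0)^{\lambda q}.
\]
Apply this to the lexicographic product of $k$ copies of $V$. By Lemma \ref{lex},
\[
\Big(\prod_{\sigma\in A}w_\sigma(V)\Big)^k\geq(n^k/K_0)^{\lambda q}.
\]
Taking $k$th roots and letting $k\to\infty$ gives $\prod_{\sigma\in A}w_\sigma(V)\geq n^{\lambda q}$. Finally, let $\lambda$ increase to $1-\kappa(A)$.
\end{proof}

\section{Lower bound in high dimensions}\label{sechigh}

We now estimate $\kappa(A)$. Write $U=(U_1,\ldots,U_D)$ and $R=(R_\sigma)_{\sigma\in A}$, and let $|\cdot|$ denote the Euclidean norm of a vector. Thus $\E|U|^2=D$ and $\E|R|^2=|A|$.

\begin{lemma}\label{norm}
Let $M$ be the matrix whose rows are the vectors of $A$, and let $\|M\|$ be its operator norm. Then $\kappa(A)\leq\|M\|/\sqrt{|A|D}$. In particular, $\kappa(\Sigma)\leq1/\sqrt D$.
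\end{lemma}

\begin{proof}
The sum in the definition of $\kappa(A)$ is
\[
\E\langle R,MU\rangle\leq\|M\|\,(\E|R|^2)^{1/2}(\E|U|^2)^{1/2}=\|M\|\sqrt{|A|D}.
\]
This gives the first assertion. If $A=\Sigma$, the columns of $M$ are orthogonal and have length $\sqrt{|\Sigma|}$, so $\|M\|=\sqrt{|\Sigma|}$.
\end{proof}

By Theorem \ref{product} and Lemma \ref{norm}, the geometric mean of the $2^d$ numbers $w_\sigma(V)$ is at least $n^{1-1/\sqrt{d+1}}$. This proves the first bound of Theorem \ref{main}.

The connection with Forster's theorem is the following. Suppose that the entries of $M$ are the signs of inner products $\langle v_\sigma,a_i\rangle$ of vectors in $\R^k$, which we may take to be integral. Map the grid $\{1,\ldots,t\}^k$ to $\R^D$ by $z\mapsto(\langle z,a_i\rangle)_{i}$, and perturb the $t^k$ images to be generic. The lines of direction $v_\sigma$ show that $w_\sigma=O(t^{k-1})$ for every $\sigma\in A$. Letting $t\to\infty$ in Theorem \ref{product} gives $k\geq1/\kappa(A)\geq\sqrt{|A|D}/\|M\|$, which is Forster's bound.

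\begin{proof}[Proof of Theorem \ref{most}]
Let $A$ be the set of colors with $w_\sigma(V)<n^{1-\eta}$, and suppose that $\rho=|A|/|\Sigma|$ is positive. Theorem \ref{product} implies that $\kappa(A)>\eta$.

Fix $u\in\R^D$ and $t>0$. The quantity $|\langle\sigma,u\rangle|$ has the same distribution for a random $\sigma\in\Sigma$ as for a random $\sigma\in\{-1,1\}^D$. Hence, by Jensen's inequality,
\[
\exp\Big(\frac t{|A|}\sum_{\sigma\in A}|\langle\sigma,u\rangle|\Big)
\leq\frac1{\rho|\Sigma|}\sum_{\sigma\in\Sigma}e^{t|\langle\sigma,u\rangle|}
\leq\frac2\rho\prod_{i=1}^D\cosh(tu(i))
\leq\frac2\rho\,e^{t^2|u|^2/2}.
\]
Take logarithms, substitute $u=U$, and take expectations. With $t=\sqrt{2\log(2/\rho)/D}$, we obtain
\[
\frac1{|A|}\sum_{\sigma\in A}\E|\langle\sigma,U\rangle|\leq\frac{\log(2/\rho)}t+\frac{tD}2=\sqrt{2D\log(2/\rho)}.
\]
As $|R_\sigma|\leq\sqrt3$, it follows that $\eta<\kappa(A)\leq\sqrt{6\log(2/\rho)/D}$. Thus $\rho<2e^{-\eta^2D/6}$.
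\end{proof}

\section{Lower bound in dimension three}\label{secthree}

For $d=3$, Lemma \ref{norm} gives only $\kappa(\Sigma)\leq1/2$. Equality would require half of a randomly signed sum of four standard uniform variables to be standard uniform. A comparison of fourth moments rules this out.

\begin{lemma}\label{four}
If $D=4$, then $\kappa(\Sigma)\leq0.4991$.
\end{lemma}

\begin{proof}
Let standard uniform variables $U_i$ and $R_\sigma$ be given. Choose $\sigma\in\Sigma$ uniformly at random, independently of them, and put $S=\frac12\langle\sigma,U\rangle$ and $T=R_\sigma$. The quantity to be bounded is $\frac12\E[ST]$.

The variable $T$ is standard uniform, so $\E T^2=1$, $\E T^4=9/5$, and $\E T^6=27/7$. Averaging over $\sigma$ first gives $\E S^2=\frac14\E|U|^2=1$ and
\[
\E S^4=\frac1{16}\,\E\Big[3|U|^4-2\sum_{i=1}^4U_i^4\Big]\geq\frac1{16}\Big(3\cdot16-8\cdot\frac95\Big)=\frac{21}{10},
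\]
where we used $\E|U|^4\geq(\E|U|^2)^2=16$. Hence $\E[S^4-T^4]\geq3/10$.

Let $\Delta=(\E(S-T)^2)^{1/2}$. Then $\E[ST]=1-\Delta^2/2$ and $\E[T(S-T)]=-\Delta^2/2$. We have the identity
\[
S^4-T^4=4\Big(T^3-\frac95T\Big)(S-T)+\frac{36}5\,T(S-T)+(S-T)^2(S^2+2ST+3T^2).
\]
Since $|S|\leq2\sqrt3$ and $|T|\leq\sqrt3$, the last factor is at most $33$. Also,
\[
\E\Big(T^3-\frac95T\Big)^2=\frac{27}7-\frac{81}{25}=\frac{108}{175}<\Big(\frac45\Big)^2.
\]
Taking expectations in the identity and applying the Cauchy--Schwarz inequality to the first term, we find
\[
\frac3{10}\leq\frac{16}5\Delta-\frac{18}5\Delta^2+33\Delta^2\leq\frac{16}5\Delta+30\Delta^2.
\]
The right side is increasing in $\Delta$ and equals $3/10$ at $\Delta=0.06$. So $\Delta\geq0.06$, and
\[
\frac12\E[ST]=\frac12-\frac{\Delta^2}4\leq0.4991.\qedhere
\]
\end{proof}

Theorem \ref{product} and Lemma \ref{four} give $m(n,3)\geq n^{0.5009}$, which completes the proof of Theorem \ref{main}.

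No estimate for $\kappa(\Sigma)$ can do the same for $d=2$. Indeed, let $Y$ and $Z$ be independent standard uniform variables, and take $U_1=U_2=Y$, $U_3=Z$, $R_{(1,1,\pm1)}=Y$, and $R_{(1,-1,\pm1)}=\pm Z$. Then $\kappa(\Sigma)\geq(2+2+1+1)/12=1/2$. That case will need a further idea.

\end{document}
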